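# Admissibility is undecidable in KTB, multi-agent S5 and bi-intuitionistic logic

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that admissibility of inference rules is undecidable in the modal logics KB, KDB and KTB, in S5 with at least two agents, in tense S4, and in bi-intuitionistic logic. The rules have no parameters, and their premise can be fixed. The proof attaches to each loop in a finite complex a rule that is admissible exactly when the loop is not contractible. Building on Pawlowski's recent theorem for K, we also obtain undecidability for KD, KT, and multi-agent S4 and KD45. Finally, we show that KD, KT and the first six logics have nullary unification type without parameters. This completes the classification of the modal cube: its logics have decidable admissibility if they contain axiom 4 or axiom 5, and otherwise they have undecidable admissibility and nullary type.

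## 1. Introduction

A *unifier* of a formula $\varphi$ in a logic $L$ is a substitution $\sigma$ with $\vdash_L\sigma\varphi$. A rule $\varphi/\psi$ is *admissible* if every unifier of $\varphi$ unifies $\psi$. There are no parameters in this paper: every variable may be substituted.

For unifiers of $\varphi$, write $\sigma\preceq\tau$ if some substitution $\lambda$ satisfies $\vdash_L\sigma p\leftrightarrow\lambda\tau p$ for all variables $p$ of $\varphi$. The logic is *nullary* if some formula has a unifier that lies below no maximal unifier.

The *modal cube* consists of the fifteen extensions of K by subsets of the axioms D, T, B, 4 and 5. We write $L_n$ for the $n$-agent version (fusion) of $L$, S4.t for tense S4, and BiInt for bi-intuitionistic logic.

### Previous results

Rybakov [14] proved that admissibility is decidable in intuitionistic logic and in many transitive modal logics. The logics K4, KD4 and S4 have decidable admissibility and at most finitary unification [7, 10, 14]. Extensions of K5 have decidable admissibility and unitary unification [8]. This covers the nine logics of the cube that contain 4 or 5.

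Chagrov [4] constructed a decidable modal logic with undecidable admissibility. Wolter and Zakharyaschev [16] proved undecidability for K and K4 with the universal modality. Jeřábek [9] showed that K is nullary, and named decidability of unifiability and admissibility in K as the major remaining problem. Pawlowski [12] has just proved both undecidable. His note treats K only; it mentions further unverified results without stating them.

The proofs in [12, 16] establish undecidability of *unifiability*, and use variable-free formulas to label points. But KD, KT, KB, KDB, KTB, $\mathrm{S5}_n$, S4.t and BiInt each have at most four inequivalent variable-free formulas, so unifiability is decidable in all of them.

To my knowledge, decidability of admissibility was open for all these logics; see [15] and [5] for related work on S4.t and BiInt. The logics KD, KT, KB, KDB and KTB were known to be nullary only with parameters [1, 2, 3].

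### New results

Call KB, KDB, KTB, $\mathrm{S5}_n$ ($n\ge2$), S4.t and BiInt the *two-way logics*.

**Theorem A.** For each two-way logic there is a fixed formula $\varphi$ such that $\{\psi:\varphi/\psi\text{ is admissible}\}$ is $\Pi^0_1$-complete.

**Theorem B.** Admissibility is $\Pi^0_1$-complete in KD and KT. It is also $\Pi^0_1$-complete in $L_n$ whenever $n\ge2$ and $L$ is a logic of the cube not containing B, for example in $\mathrm{S4}_n$ and $\mathrm{KD45}_n$.

**Theorem C.** The two-way logics, KD and KT are nullary.

With the results quoted above, these give a dichotomy.

**Corollary D.** For a logic of the modal cube, the following are equivalent:

1. It contains 4 or 5.
2. Its admissibility problem is decidable.
3. It is not nullary.

All these logics are decidable, so non-admissibility is recursively enumerable, and only hardness needs proof. It also follows that no logic in Theorems A and B has a recursively enumerable basis of admissible rules. In algebraic terms, the free bi-Heyting algebra of countable rank has an undecidable quasi-equational theory, in contrast to Rybakov's theorem for the free Heyting algebra.

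Theorem A is the main result. Its proof rests on the observation that a substitution acts locally, so gradually switching off a valuation produces a homotopy. Conversely, any homotopy can be carried out by a substitution, with distance to a defect of the valuation serving as time. Theorems A and C are independent of [12], while Theorem B is a reduction from it.

## 2. Graphs inside two-way logics

### Semantics

We use the following frames.

- For KB, KDB and KTB: symmetric frames, serial for KDB and reflexive for KTB.
- For $\mathrm{S5}_n$: sets with equivalence relations $R_1,\dots,R_n$.
- For S4.t: preorders of finite height. Here $\Diamond$ looks upwards and $\Diamond^-$ downwards.
- For BiInt: posets of finite height, with upward closed valuations. The intuitionistic connectives have their usual meaning, and $x\models\alpha-\beta$ iff some $y\le x$ satisfies $\alpha$ but not $\beta$.

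We need three standard facts. Each logic is sound for its frames and complete for its finite frames. Bounded morphisms preserve truth; in the ordered cases they are taken with respect to both $\le$ and $\ge$. On a given frame, the truth at $x$ of a formula of depth $d$ depends only on the valuation within distance $d$ of $x$. Here depth counts nested modalities, or nested $\to$ and $-$, and distance is measured along the relations in either direction.

A frame is *locally finite* if all balls of finite radius are finite.

### The graph of a frame

A *graph* is a set with a reflexive symmetric relation $\sim$. In particular, each vertex is its own neighbour. *Graph formulas* are built from variables using Boolean connectives and a diamond $\blacklozenge$, meaning "at some neighbour". They are evaluated in *labelled graphs*, that is, graphs with a valuation.

The following table associates a graph with each frame and defines two operations $E,D$ on formulas. Vertices are pairwise disjoint sets of points, and we identify a point with its singleton.

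| Logic | Vertices | $u\sim v$ iff | $E\alpha$ | $D\alpha$ |
|---|---|---|---|---|
| KTB | points | $uRv$ | $\alpha$ | $\Diamond\alpha$ |
| KB, KDB | points with a successor | they have a common successor | $\Diamond\top\to\alpha$ | $\Diamond\Diamond\alpha$ |
| $\mathrm{S5}_n$ | $R_1$-classes | some $R_2$-class meets both | $\Box_1\alpha$ | $\Diamond_1\Diamond_2\alpha$ |
| S4.t | maximal clusters | they have a common lower bound | $\Box\Diamond\Box\alpha$ | $\Diamond^-\Diamond\Box\alpha$ |
| BiInt | maximal points | they have a common lower bound | $\neg\neg\alpha$ | $\top-\neg\alpha$ |

In the first three rows, $E\alpha$ holds at $x$ iff $\alpha$ holds throughout the vertex containing $x$, if there is one. In the last two rows, $E\alpha$ holds at $x$ iff $\alpha$ holds throughout every vertex above $x$. Hence, in every model:

- **(E1)** $E\alpha$ holds at a point of a vertex $v$ iff $\alpha$ holds throughout $v$.
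- **(E2)** $E\alpha$ holds everywhere iff $\alpha$ holds throughout every vertex.
- **(E3)** If $\alpha$ and $\beta$ hold throughout the same vertices, then $E\alpha$ and $E\beta$ hold at the same points.

Translate a graph formula $\chi$ into $\chi^\circ$ by replacing each variable $p$ with $Ep$ and $\blacklozenge$ with $D$. Put $\chi^*=E\chi^\circ$.

Given a model and a substitution $\sigma$, the *$\sigma$-labelling* of its graph makes $p$ true at $v$ iff $\sigma p$ holds throughout $v$.

**Lemma 1.** The formula $\sigma\chi^\circ$ is true at all points of a vertex $v$ if $\chi$ is true at $v$ in the $\sigma$-labelling, and is false at all points of $v$ otherwise. Consequently, $\sigma$ unifies $\chi^*$ iff $\chi$ is true everywhere in every $\sigma$-labelling.

*Proof.* Use induction on $\chi$. The variable case is (E1). Boolean connectives behave classically at the points of vertices; for BiInt this is because these points are maximal.

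Suppose that $\alpha$ has constant truth value on each vertex. By the table, $D\alpha$ holds at a point of $v$ iff $\alpha$ holds on a neighbour of $v$. In the ordered cases this uses the fact that every point lies below a vertex.

The last assertion follows from (E2). ∎

**Lemma 2.** Every finite tree with at least one edge, regarded as a graph, is a connected component of the graph of some frame. Every labelling of it is the identity-substitution labelling of some valuation.

*Proof.* For KTB, take the tree with loops. For KB and KDB, subdivide each edge and add no loops.

For $\mathrm{S5}_n$, take the pairs $(v,e)$ where $v$ is an endpoint of the edge $e$. Let $R_1$ be equality of first coordinates, $R_2$ equality of second coordinates, and the other relations the identity.

For S4.t and BiInt, take the vertices and edges as points, with each edge below its two endpoints.

In each case, interpret $p$ by the union of the vertices labelled $p$. ∎

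### Unravelling

**Lemma 3.** Let $v_0$ be a vertex of a finite model $\mathfrak M$ that has a neighbour other than itself. There are a locally finite model $\mathfrak N$, a bounded morphism $\mathfrak N\to\mathfrak M$, and a vertex of $\mathfrak N$ mapped into $v_0$ whose connected component $G$ has these properties:

1. Every finite nonempty $C\subseteq G$ contains a vertex whose neighbours in $C$ are pairwise adjacent.
2. Every vertex of $G$ has two non-adjacent neighbours.

*Proof.* We build $\mathfrak N$ from copies of points of $\mathfrak M$, with the inherited valuation. The bounded morphism sends each copy to its original. We also give a rooted tree $T$ and subtrees $T_v$, for $v\in G$, such that $u\sim v$ iff $T_u\cap T_v\neq\emptyset$.

Such subtrees yield (1), by the usual argument for chordal graphs. Choose $v\in C$ so that the node $t$ of $T_v$ nearest to the root is as deep as possible. If $u\in C$ and $T_u$ meets $T_v$, then $T_u$ contains $t$. So any two such $u$ are adjacent.

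*KB, KDB, KTB.* Start with a copy of $v_0$. Recursively give each copy of $x$ two children copying $y$, for each $y$ with $xRy$. The new relation is adjacency in this tree, with loops added for KTB.

For KTB, $G$ is this tree. Subdivide its edges to get $T$, and let $T_v$ consist of $v$ and the adjacent subdivision points. Two children of $v$ witness (2).

For KB and KDB, let $T$ be the tree itself. Then $G$ consists of the nodes of even depth, and $T_v$ consists of $v$ and its tree neighbours. Two grandchildren reached through different children witness (2).

*$\mathrm{S5}_n$.* Start with a copy of a point of $v_0$. Whenever a copy $x'$ of $x$ has no $R_i$-class yet, create one, consisting of $x'$ and a fresh copy of every point of $R_i(x)$. The incidence graph of points and classes is a tree $T$. Let $T_v$ consist of the class $v$, its points, and their $R_2$-classes.

Every class is finite and has at least two points. Take distinct $x,y\in v$, and other points $x',y'$ in their respective $R_2$-classes. The $R_1$-classes of $x'$ and $y'$ witness (2).

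*S4.t, BiInt.* Start with a copy of the cluster $v_0$. Recursively give each copy of a cluster two children for each cluster strictly comparable with it. Orient the edges of the resulting tree $T$ according to the original order, and take the reflexive transitive closure. Each node of $T$ stands for a copy of the whole cluster.

Directed paths have bounded length, so the frame has finite height and is locally finite. Its vertices are the copies of maximal clusters. Let $T_v$ be the set of nodes $\le v$.

By the hypothesis on $v_0$, every copied maximal cluster has a cluster strictly below it. So $v$ has two children $s,s'<v$, which in turn have children $u>s$ and $u'>s'$ copying the same cluster as $v$. The tree path from $u$ to $u'$ is $u>s<v>s'<u'$. Hence $u$ and $u'$ have no common lower bound, and they witness (2). ∎

### Switching off a valuation

Fix a substitution $\sigma$ and a finite set $P$ of variables. Let $d$ bound the depths of the formulas $\sigma p$, $p\in P$. The *label* of a vertex is the set of $p\in P$ true at it in the $\sigma$-labelling.

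Call a vertex *quiet* if the valuation of the model makes no variable true within distance $d$ of it. All quiet vertices of all models have the same label, the *default label*. Indeed, by locality we may assume that the valuation is empty. After discarding points without successors, the model then has a bounded morphism onto a single reflexive point.

**Lemma 4.** To each model $\mathfrak M$ one can associate a model, its *cylinder*, with vertices $(v,t)$ for $v$ a vertex of $\mathfrak M$ and $t\in\mathbb Z$, such that:

1. If $u\sim v$ and $|s-t|\le1$, then $(u,s)\sim(v,t)$.
2. The vertex $(v,d+1)$ has the same label as $v$, and $(v,-d-1)$ is quiet. If $v$ is quiet, so is every $(v,t)$.
3. For each $p\in P$ and $t\in\mathbb Z$ there is a formula, independent of $\mathfrak M$, that holds throughout $v$ iff $p$ belongs to the label of $(v,t)$.

*Proof.* Define a frame $Z$ on $\mathbb Z$, with vertices $z_t$, as follows.

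- For KB, KDB and KTB, relate integers differing by at most 1, and put $z_t=\{t\}$.
- For $\mathrm{S5}_n$, the $R_1$-classes are $z_t=\{2t,2t+1\}$ and the $R_2$-classes are $\{2t+1,2t+2\}$. The other relations are the identity.
- For S4.t and BiInt, put $2t+1$ below $2t$ and $2t+2$, and put $z_t=\{2t\}$.

Take the product of the frame of $\mathfrak M$ with $Z$, with coordinatewise relations. This is a frame for the logic. Its vertices are the sets $(v,t):=v\times z_t$, and (1) holds. The first projection is a bounded morphism of frames, since the relations of $Z$ are reflexive.

Make a variable true at a point $(x,s)$ iff it is true at $x$ and the integer $s$ is nonnegative. For BiInt this valuation is upward closed. Within distance $d$ of $(v,d+1)$ it agrees with the valuation pulled back from $\mathfrak M$. It is empty within distance $d$ of $(v,-d-1)$, and within distance $d$ of $(v,t)$ when $v$ is quiet. This proves (2).

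For (3), define formulas $\alpha^s$ such that $(x,s)\models\alpha$ iff $x\models\alpha^s$. For a variable $q$, let $q^s$ be $q$ if $s$ is nonnegative and $\bot$ otherwise. The operation commutes with the connectives evaluated pointwise. For a diamond with relation $R$ in $Z$, put
$$(\Diamond\alpha)^s=\bigvee_{sRs'}\Diamond\alpha^{s'}.$$
For BiInt, put
$$(\alpha\to\beta)^s=\bigwedge_{s\le_Z s'}(\alpha^{s'}\to\beta^{s'}),\qquad(\alpha-\beta)^s=\bigvee_{s'\le_Z s}(\alpha^{s'}-\beta^{s'}).$$
The formula required in (3) is $\bigwedge_{s\in z_t}(\sigma p)^s$. ∎

## 3. Loops

Let $H$ be a finite graph with a base vertex $o$. A *loop* is a map $\gamma:\mathbb Z\to H$ such that $\gamma(i)\sim\gamma(i+1)$ for all $i$, and $\gamma(i)=o$ for all but finitely many $i$. A closed walk $w=w_0\dots w_k$ at $o$ is regarded as a loop by padding it with $o$.

Two loops $\gamma,\gamma'$ are *contiguous* if $\gamma(i)\sim\gamma'(j)$ whenever $|i-j|\le1$. A loop is *contractible* if a finite chain of contiguous loops joins it to the constant loop. The next lemma is classical in substance.

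**Lemma 5.** There is a finite based graph $(H,o)$ for which the set of contractible closed walks is $\Sigma^0_1$-complete.

*Proof.* The clique complex of $H$ has the cliques of $H$ as simplices. Its fundamental group consists of the closed walks at $o$, modulo repetitions and the replacements $xyz\leftrightarrow xz$ for cliques $\{x,y,z\}$. We claim that a walk is contractible iff it is trivial in this group.

Given contiguous loops, change one into the other one position at a time. Each step replaces $xyz$ by $xy'z$, where $\{x,y,y'\}$ and $\{y,y',z\}$ are cliques. Both walks are equivalent to the one containing $xyy'z$. So contiguous loops represent the same element.

Conversely, two loops are contiguous if they differ at one position and their values there are adjacent. The changes $xxy\leftrightarrow xyy$ are of this kind. They move repetitions along a loop, and into or out of its constant tails. Thus they connect any two loops that differ only by repetitions and a shift. For a clique $\{x,y,z\}$, the change $xyz\leftrightarrow xxz$ is also of this kind. This proves the claim.

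By the Novikov–Boone theorem, some finitely presented group has a $\Sigma^0_1$-complete word problem. It is the fundamental group of a finite simplicial complex; see [13, Chapters 11 and 12] for both facts. The barycentric subdivision of this complex is the clique complex of its 1-skeleton $H$. Choosing a closed walk for each generator reduces the word problem to contractibility, which is clearly recursively enumerable. ∎

Gao, Jackson, Krohne and Seward [6] made a related use of homotopy in graphs to prove undecidability in continuous combinatorics.

## 4. Proof of Theorem A

Fix $(H,o)$ as in Lemma 5. We use variables $h_b$ for $b\in H$, and three more variables $a,c_0,c_1$. A vertex satisfying $h_b$ has *colour* $b$. A vertex satisfying $a$ is an *anchor*.

Let $\varphi$ be the conjunction of the following graph formulas:

- **(F1)** exactly one of the $h_b$ holds;
- **(F2)** $\neg(h_b\wedge\blacklozenge h_{b'})$, for all $b\not\sim b'$ in $H$;
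- **(F3)** $a\to h_o$;
- **(F4)** $a\wedge\blacklozenge\neg a\to\bigvee_{j=0,1}\bigl(\blacklozenge(a\wedge c_j)\wedge\blacklozenge(a\wedge\neg\blacklozenge c_j)\bigr)$.

Thus the colouring is a graph homomorphism to $H$, and anchors have colour $o$. By (F4), an anchor with a non-anchor neighbour has two anchor neighbours that are not adjacent to each other.

For a closed walk $w=w_0\dots w_k$ at $o$, put
$$\psi_w=\neg\Bigl(a\wedge h_{w_0}\wedge\blacklozenge\bigl(h_{w_1}\wedge\blacklozenge(\cdots\wedge\blacklozenge(h_{w_k}\wedge a)\cdots)\bigr)\Bigr).$$
This formula is true everywhere iff no walk from an anchor to an anchor has colour sequence $w$. By padding, we may assume $k\ge2$.

Theorem A follows from Lemma 5 and the next theorem.

**Theorem 6.** In every two-way logic, $\varphi^*/\psi_w^*$ is admissible iff $w$ is not contractible.

### 4.1. A counterexample to admissibility gives a contraction

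Suppose that $\sigma$ unifies $\varphi^*$ but not $\psi_w^*$. Let $P$ be the set of variables of $\varphi$, and define $d$ and quiet vertices as before Lemma 4. All labellings in this subsection are $\sigma$-labellings, so they satisfy $\varphi$ everywhere.

By Lemma 1 and the finite model property, $\psi_w$ fails at a vertex of a finite model. If that vertex has no other neighbour, then $w$ is constant and we are done.

Otherwise, apply Lemma 3. Bounded morphisms preserve $\sigma\psi_w^\circ$. We therefore obtain a locally finite model, a component $G$ with properties (1) and (2) of that lemma, and a walk $v_0,\dots,v_k$ in $G$ with colour sequence $w$ whose ends are anchors.

Intersect the valuation with a finite set containing all points within distance $d$ of this walk. For BiInt, choose the set upward closed, which local finiteness permits. The labels on the walk do not change. Now all but finitely many vertices are quiet, and $\varphi$ still holds everywhere because $\sigma$ is a unifier.

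*Claim.* Every connected component $C$ of the subgraph of $G$ induced by the anchors is infinite.

Suppose that $C$ is finite. By Lemma 3(1), some $v\in C$ has pairwise adjacent neighbours in $C$. These are all the anchor neighbours of $v$. By (F4), $v$ has no non-anchor neighbour. So all neighbours of $v$ are pairwise adjacent, contradicting Lemma 3(2). This proves the claim.

Consequently, both $v_0$ and $v_k$ are joined through anchors to quiet vertices. We obtain a walk $y_0,\dots,y_r$ with quiet ends and colour sequence $o\cdots o\,w\,o\cdots o$. In particular, the default colour is $o$.

Pass to the cylinder. For $-d-1\le t\le d+1$, let $\gamma_t$ be the colour sequence of
$$(y_0,t),\dots,(y_r,t).$$
Its ends are quiet, so $\gamma_t$ is a closed walk at $o$. By Lemma 4(1) and (F2), $\gamma_t$ and $\gamma_{t+1}$ are contiguous. By Lemma 4(2), $\gamma_{-d-1}$ is constant and $\gamma_{d+1}$ is $w$ with padding. Hence $w$ is contractible.

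### 4.2. A contraction gives a counterexample to admissibility

Suppose that $w$ is contractible. We construct a substitution $\theta$ of graph formulas such that $\theta\varphi$ is true in every labelled graph, while $\theta\psi_w$ fails in a labelled finite tree.

This suffices. Put $\sigma p=(\theta p)^*$. By Lemma 1, the $\sigma$-labelling of any model is obtained by evaluating the formulas $\theta p$ in its identity labelling. So $\sigma$ unifies $\varphi^*$, and by Lemma 2 it does not unify $\psi_w^*$.

**Step 1: spread the contraction over a tree.** Repeating each loop of a contraction twice gives loops $\gamma_t$, for integers $t\le m_0$, such that:

- $\gamma_t$ is constant for $t\le0$, and $\gamma_{m_0}=w$;
- $\gamma_s$ and $\gamma_t$ are contiguous whenever $|s-t|\le2$.

Regard the set of binary words as a graph in which $u$ is adjacent to itself and to its children $u0,u1$. Consider the path
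$$u_0=0,\qquad u_1=\text{the empty word},\qquad u_i=1^{i-1}\quad(2\le i\le k).$$
Let $U$ be the set of words having $u_0$ or $u_k$ as a prefix. Define integer functions $\pi,\rho$ on words:

- If $u_0$ is a prefix of $u$, put $\pi(u)=-\operatorname{dist}(u,u_0)$ and $\rho(u)=0$.
- If $u_k$ is a prefix of $u$, put $\pi(u)=k+\operatorname{dist}(u,u_k)$ and $\rho(u)=0$.
- Otherwise, let $u_i$ be the nearest vertex of the path, and put $\pi(u)=i$ and $\rho(u)=\operatorname{dist}(u,u_i)$.

Both functions change by at most 1 along an edge. For $0\le t\le m_0$, put
$$f_t(u)=\gamma_{t-\rho(u)}(\pi(u)).$$
Then $f_s(u)\sim f_t(v)$ whenever $u\sim v$ and $|s-t|\le1$. The map $f_0$ is constantly $o$. The map $f_{m_0}$ sends $u_i$ to $w_i$ and equals $o$ on $U$.

Since $|\pi(u)|+\rho(u)$ tends to infinity with the length of $u$, there is $N\ge k$ such that every $f_t$ equals $o$ on all words longer than $N$.

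**Step 2: withdraw the anchors, and later restore some of them.** Define a sequence of pairs $(B_t,g_t)$, for $0\le t\le m$. Here $B_t$ is a set of words, which will be the non-anchors, and $g_t$ maps words to $H$.

1. Start with three copies of $(\emptyset,f_0)$.
2. Keeping the map $f_0$, add all words of length at most $N$ to the set, one at a time, shorter words first.
3. Keeping the set fixed, run through $f_1,\dots,f_{m_0}$.
4. Keeping the map $f_{m_0}$, remove the words of $U$ from the set, one at a time, longer words first.

This sequence has the following properties.

- **(a)** $B_0=B_1=B_2=\emptyset$, and every word in any $B_t$ has length at most $N$.
- **(b)** $g_t$ equals $o$ outside $B_t$.
- **(c)** $g_s(u)\sim g_t(v)$ whenever $u\sim v$ and $|s-t|\le1$.
- **(d)** $g_m(u_i)=w_i$ for all $i$, and $u_0,u_k\notin B_m$.
- **(e)** If $u\notin B_t$ and $|s-t|\le1$, then $u0,u1\notin B_s$.

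Only (e) needs comment. All the sets are closed under prefixes. If a child of $u$ belonged to $B_s$, then both it and $u$ would belong to $B_s\setminus B_t$. But consecutive sets differ in at most one word.

**Step 3: use distance as time.** Let $M$ be the tree of words of length at most $N+2$. Take a variable $q_u$ for each $u\in M$.

In an arbitrary labelled graph, say that a vertex has *name* $u$ if $q_u$ is the only one of these variables true there. Call a vertex *good* if it has a name $u$, all its neighbours have names, and the set of these names is exactly the set of neighbours of $u$ in $M$.

Let $e(x)$ be the minimum of $m$ and the distance from $x$ to the set of vertices that are not good, where this distance may be infinite. Then $|e(x)-e(y)|\le1$ for $x\sim y$. Define a new labelling:

- If $e(x)=0$, then $x$ is an anchor of colour $o$.
- If $e(x)=t>0$ and $x$ has name $u$, then $x$ has colour $g_t(u)$, and it is an anchor iff $u\notin B_t$.
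- The variable $c_j$ holds at $x$ iff $x$ has a name that ends in $0$ and has length congruent to $j$ modulo 2.

Having a given name, being good, and each condition $e(x)=t$ are expressible by graph formulas. Hence one substitution $\theta$ defines this labelling in all labelled graphs.

We check that the new labelling satisfies $\varphi$. Condition (F1) is immediate, and (F3) follows from (b).

For (F2), let $x\sim y$. If either has $e$-value 0, then both have colour $o$, by (a) and (b). Otherwise both are good, so their names are adjacent and (c) applies.

For (F4), let $x$ be an anchor with a non-anchor neighbour $y$. By (a), $e(y)\ge3$. Thus $e(x)\ge2$, so $x$ and all its neighbours are good. The name of $y$ has length at most $N$, so the name $u$ of $x$ has length at most $N+1$. Therefore $x$ has neighbours $x_0,x_1$ named $u0,u1$. Both are anchors by (e).

Let $j\equiv|u|+1\pmod2$. Then $c_j$ holds at $x_0$. The neighbours of $x_1$ have names among $u,u1,u10,u11$, so none of them satisfies $c_j$. This proves (F4).

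Finally, label $M$ itself by giving each word its own name. Every vertex is then good, so $e$ is constantly $m$. By (d), $\theta\psi_w$ fails at $u_0$.

This completes the proofs of Theorem 6 and Theorem A. ∎

## 5. The two-way logics are nullary

We lift colourings from a cycle to its universal cover. Marra and Spada [11] used the universal cover of the circle in a similar way for Łukasiewicz logic.

Let $\eta$ be the conjunction of (F1) and (F2) for the 4-cycle $H=\mathbb Z/4$, and put
$$\nu=\eta^*\wedge\bigwedge_{b\in\mathbb Z/4}(h_b\leftrightarrow Eh_b).$$
We show that $\nu$ has unifiers but no maximal unifier.

A unifier $\sigma$ of $\nu$ colours the vertices of every model. For $u\sim v$, let $\delta(u,v)\in\{-1,0,1\}$ be congruent modulo 4 to the colour of $v$ minus the colour of $u$. For pairwise adjacent $u,v,z$,
$$\delta(u,v)+\delta(v,z)=\delta(u,z),\tag{1}$$
because the two sides are congruent modulo 4 and differ by at most 3.

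The *winding* of a walk is the sum of $\delta$ along it. The *width* of $\sigma$ is the supremum of the windings of all walks in all models. If $\sigma\preceq\tau$, then every colouring produced by $\sigma$ is produced by $\tau$ under another valuation. So the width of $\sigma$ is at most that of $\tau$.

**Unifiers of large width.** Let $k\ge1$. In a graph labelled with $q_0,\dots,q_k$, put
$$g(x)=\max\bigl(\{0\}\cup\{j-\operatorname{dist}(x,y):0\le j\le k,\ y\models q_j\}\bigr).$$
This function takes values in $\{0,\dots,k\}$ and changes by at most 1 along edges. For $i\ge1$, the condition $g\ge i$ is expressed by $\bigvee_{j\ge i}\blacklozenge^{j-i}q_j$. So some graph formula $\chi_b$ expresses $g\equiv b\pmod 4$.

Put $\tau_kh_b=\chi_b^*$. By Lemma 1, (E1) and (E3), $\tau_k$ unifies $\nu$. Its width is at least $k$: apply Lemma 2 to a path whose successive vertices are labelled $q_0,\dots,q_k$.

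**Every unifier is strictly below some $\tau_k$.** Let $\sigma$ unify $\nu$, and take $d$ as in Lemma 4. Choose an integer $b_0\ge2d+2$ congruent to the default colour. For a vertex $v$ of any model, let $\ell(v)$ be $b_0$ plus the winding of the walk
$$(v,-d-1),\dots,(v,d+1)$$
in the cylinder. Then $\ell(v)$ is congruent to the colour of $v$, and $0\le\ell(v)\le k_0:=b_0+2d+2$.

If $u\sim v$, the vertices $(u,t),(v,t),(u,t+1),(v,t+1)$ are pairwise adjacent. Applying (1) to these squares and summing over $t$ gives
$$\ell(v)-\ell(u)=\delta(u,v).$$
Hence $\sigma$ has width at most $k_0$, and $\ell$ changes by at most 1 along edges.

Fix $k>k_0$. The value $\ell(v)$ is determined by the labels of finitely many $(v,t)$. By Lemma 4(3) and (E1), there are therefore formulas $\lambda q_j$, for $0\le j\le k$, that hold throughout $v$ iff $\ell(v)=j$, in every model.

In the $\lambda$-labelling we have $g=\ell$, since $\ell$ is nonnegative and changes by at most 1 along edges. So $\lambda\chi_b^\circ$ and $\sigma h_b$ hold throughout the same vertices. By (E3), $\lambda\tau_kh_b$ is equivalent to $E\sigma h_b$, and hence to $\sigma h_b$.

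Thus $\sigma\preceq\tau_k$. Comparing widths gives $\tau_k\not\preceq\sigma$. This proves Theorem C for the two-way logics. ∎

## 6. Logics without symmetry

Let $L$ be one of the logics in Theorem B. It is complete for its usual frames, defined by seriality, reflexivity, transitivity and the Euclidean property as appropriate. Here we can add points that see an existing model without changing truth in that model. This lets variables take over the role of variable-free labels.

### 6.1. Simulating arbitrary frames

Take variables $m_0,m_1,m_2$, called *markers*. Let $\Diamond^{\le4}\alpha$ say that $\alpha$ holds at a point reachable in at most four steps, possibly zero, along any of the relations. Put
$$\mu=\bigwedge_{i\ne j}\neg(m_i\wedge\Diamond^{\le4}m_j).$$
If $\mu$ holds everywhere, then a point that reaches two different markers within four steps satisfies no marker.

Define a substitution $\kappa$ that fixes all other variables by
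$$\kappa m_i=m_i\wedge\bigwedge_{j\ne i}\neg\Diamond^{\le4}m_j.$$
It unifies $\mu$. Moreover, $\sigma\kappa m_i$ is equivalent to $\sigma m_i$ for every unifier $\sigma$ of $\mu$.

Define the following formulas, where $j\in\{1,2\}$.

| | $\Delta\alpha$ | $r_j$ | $\varepsilon$ |
|---|---|---|---|
| KD, KT | $\Diamond\alpha$ | $\Diamond m_0\wedge\Diamond m_j\wedge\neg\Diamond m_{3-j}$ | $\bigwedge_i\Diamond m_i$ |
| multi-agent | $\Diamond_1\Diamond_2\Diamond_1\alpha$ | $\Diamond_1\Diamond_2m_0\wedge\Diamond_2m_j$ | $\bigwedge_i\Diamond_1\Diamond_2m_i$ |

Put $\langle s\rangle\alpha=\Delta(r_2\wedge\Delta(r_1\wedge\alpha))$, with dual $[s]$. In any model, $\langle s\rangle$ is the diamond of a binary relation.

Let $\mathfrak N_0$ consist of three mutually unrelated points, reflexive in every relation, each satisfying just its own marker. The formula $\kappa\varepsilon$ is satisfiable in an extension of $\mathfrak N_0$. For KD and KT, add a reflexive point seeing all three. In the multi-agent case, add a three-point $R_1$-cluster whose points have $R_2$-arrows to the respective marked points. Add $R_2$-loops if the logic is reflexive, and loops for the remaining relations.

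**Lemma 7.** Let $N$ be an $L$-frame with points $n_0,n_1,n_2$, each having an $R_2$-predecessor in the multi-agent case. Let $F=(W,S)$ be any Kripke frame. There is an $L$-frame $N[F]$ that contains $W$, has $N$ as a generated subframe, and has the following property. Under any valuation making $\mu$ true everywhere and $m_i$ true at $n_i$, each $x\in W$ satisfies $r_1$, and its $\langle s\rangle$-successors are exactly its $S$-successors.

*Proof.* Form a directed graph with a node $x$ of sort 1 and a node $x'$ of sort 2 for each $x\in W$. Its arrows are $x\to x'$, the arrows $x'\to y$ for $xSy$, and all loops. It suffices to arrange that each node of sort $j$ satisfies $r_j$, and that the $\Delta$-successors of a node that satisfy $r_j$ are exactly its successors of sort $j$.

*KD and KT.* Add this directed graph to $N$, and let each node of sort $j$ also see $n_0$ and $n_j$. The new points see two different markers, so they satisfy none. Thus a node of sort $j$ satisfies $r_j$ and not $r_{3-j}$. No $n_i$ sees two different markers, so none satisfies $r_1$ or $r_2$.

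*Multi-agent case.* For each node $x$, add an $R_1$-cluster consisting of $x$, two points $d_x,f_x$, and a point $e_{xy}$ for each arrow $x\to y$. For $x$ of sort $j$, put
$$R_2(x)=\{n_j\}\cup R_2(n_j),\qquad R_2(d_x)=\{n_0\}\cup R_2(n_0),$$
$$R_2(e_{xy})=\{f_y\},\qquad R_2(f_x)=\{f_x\}.$$
Add $R_2$-loops if the logic is reflexive. The remaining relations are the identity on new points.

The result is an $L$-frame. In the Euclidean case, $n_i$ is $R_2$-reflexive because it has a predecessor, so all points of $\{n_i\}\cup R_2(n_i)$ are $R_2$-related. No logic under consideration is both reflexive and Euclidean.

Every new point reaches two different markers in two steps, so it satisfies none. Hence the new points satisfying $r_j$ are exactly the nodes of sort $j$. The nodes that are $\Delta$-successors of $x$ are exactly those $y$ with $x\to y$.

An old point that is a $\Delta$-successor of a node is reachable in at most two steps from some $n_i$. It cannot satisfy $r_j$, since $n_i$ would then reach two different markers within four steps. ∎

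### 6.2. Proof of Theorem B

We use the following result of Pawlowski [12, Lemmas 3.5 and 3.11 and the proof of Lemma 3.4].

> Given a finite monoid presentation and two words, one can compute a unimodal formula $\Phi(p)$ with these properties. If the words are equal in the monoid, then $\vdash_{\mathrm K}\Phi(\vartheta)$ for some variable-free $\vartheta$. Otherwise, there is a Kripke frame $F$ with a point at which $\Phi$ is false under every valuation.

Fix a presentation with $\Sigma^0_1$-complete word problem. Write $\alpha^\sharp$ for the result of replacing $\Box$ by $[s]$ in $\alpha$. We show that the rule
$$\mu\wedge\Phi^\sharp\;/\;\neg\varepsilon$$
is admissible iff the two words are unequal.

If they are equal, then $\Phi^\sharp(\vartheta^\sharp)$ is valid. So the substitution $m_i\mapsto\kappa m_i$, $p\mapsto\kappa\vartheta^\sharp$ unifies the premise. It does not unify the conclusion, because $\kappa\varepsilon$ is satisfiable.

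Suppose they are unequal, and that $\sigma$ unifies the premise but not the conclusion. A model of $\sigma\varepsilon$ provides a frame $N$ with points $n_i\models\sigma m_i$ as in Lemma 7. Extend its valuation arbitrarily to $N[F]$; truth in $N$ is unchanged. Apply Lemma 7 with $m_i$ interpreted by $\sigma m_i$. Then $\sigma\Phi^\sharp$ is false at the distinguished point of $F$, a contradiction. ∎

### 6.3. KD and KT are nullary

We run Jeřábek's argument [9] inside the simulation. Put
$$\xi=\mu\wedge(p\to r_1)\wedge(p\to[s]p),$$
and define
$$\tau_nm_i=\kappa m_i,\qquad \tau_np=\kappa\Bigl(r_1\wedge\bigwedge_{i<n}[s]^ip\wedge[s]^n\bot\Bigr).$$
Each $\tau_n$ unifies $\xi$, because $[s]r_1$ is valid and $[s]^n\bot$ implies both $[s]^np$ and $[s]^{n+1}\bot$.

Let $\sigma\succeq\tau_0$ be any unifier of $\xi$. We show that $\sigma$ is not maximal. The formula $\tau_0(r_1\wedge\neg p)$ is equivalent to $\kappa r_1$, which is satisfiable. Hence $\sigma(r_1\wedge\neg p)$ is satisfiable too.

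Choose $n$ greater than the modal depth of $\sigma p$. We claim that
$$\vdash_L\sigma(p\to[s]^n\bot).\tag{2}$$
Otherwise, some model has a path $x_0Rx_1R\cdots Rx_{2n}$ whose points alternately satisfy $\sigma r_1$ and $\sigma r_2$, with $x_0\models\sigma p$. Taking a disjoint union, we may assume that it also contains a point $y\models\sigma(r_1\wedge\neg p)$.

Add points $x'_0,\dots,x'_{2n-1}$, and put $x'_{2n}=y$. For $i<2n$, give $x'_i$ the valuation of $x_i$. Let it see all successors of $x_i$, the point $x'_{i+1}$, and, for KT, itself. By induction on depth, $x'_i$ and $x_i$ agree on formulas of depth at most $2n-1-i$. So $x'_0\models\sigma p$.

Interpret the markers by the formulas $\sigma m_i$. The new points and $y$ each see two different markers, so they satisfy none. Hence, for $i<2n$, $x'_i$ sees the same markers as $x_i$ and satisfies the same $\sigma r_j$. Validity of $\sigma(p\to[s]p)$ now propagates $\sigma p$ along the new path to $y$. This contradiction proves (2).

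By (2) and validity of $\sigma\xi$, the substitutions $\sigma$ and $\sigma\tau_{n+1}$ are equivalent on the variables of $\xi$. Thus $\sigma\preceq\tau_{n+1}$.

If also $\tau_{n+1}\preceq\sigma$, then $\tau_{n+1}$ would unify $p\to[s]^n\bot$. It does not. Apply Lemma 7 to $\mathfrak N_0$ and an irreflexive path with $n$ edges, with $p$ true everywhere. The first point of the path satisfies $\tau_{n+1}p$ but not $\kappa([s]^n\bot)$.

So no maximal unifier lies above $\tau_0$. This completes the proof of Theorem C. ∎
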